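\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathscr{B}}
\newcommand{\X}{\mathscr{B}_\Gamma}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The zeta identity for $\PGL_n$]{A short proof of the zeta identity for
$\PGL_n$ over non-Archimedean local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a discrete torsion-free cocompact subgroup of $\PGL_n(F)$,
where $F$ is a non-Archimedean local field.  Kang and Yu proved that the
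unramified $L$-function of $\Gamma$ is, up to a power of $1-u^n$, an
alternating product of geodesic zeta functions.  We derive their identity from
one change of basis in the complex of lattice flags.  The change of basis $H$
is summation over sublattices, and its determinant is the $L$-function.
Certain minors of the boundary operator $\partial$ are powers of $1-u^n$, and
the same minors of $H\partial H^{-1}$ are the reciprocals of the zeta
functions.  No chain homotopy, Laplacian, or cohomology group is needed.  The
proof also covers $\PGL_n$ over a central division algebra.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Ihara's identity.}
Let $F$ be a non-Archimedean local field whose residue field has $q$ elements.
The quotient of the Bruhat--Tits tree by a discrete torsion-free cocompact
subgroup $\Gamma$ of $\PGL_2(F)$ is a finite graph $X$.  Ihara~\cite{Ih}
showed that the Euler product over its primitive closed geodesics is
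\[
 Z(X,u)=\frac{(1-u^2)^{\chi(X)}}{\det(I-Au+qu^2I)},
\]
where $A$ is the adjacency matrix.  As $A$ is a Hecke operator, the reciprocal
of the denominator is an $L$-function of $\Gamma$.  Bass~\cite{Ba} proved a
version for all finite graphs, and Hoffman~\cite{Hof} interpreted Bass's
argument as a computation of torsion.

\medskip
\noindent\textbf{Higher rank and the main theorem.}
For $\PGL_3$, an identity involving both edges and chambers was proved
combinatorially by Kang and Li~\cite{KL}, and through representation theory by
Kang, Li, and Wang~\cite{KLW}.  Kang and Yu~\cite{KY} recently found the
identity for every $n\ge2$.  On the quotient $\X=\Gamma\backslash\B$ of the
building $\B$ of $\PGL_n(F)$, they define $k$-geodesics as certain sequences
of $k$-facets.  The primitive closed ones give a signed Euler product
$Z_k^\epsilon(\X,u)$.  Write $L(\Gamma,u)$ for the unramified standard
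$L$-function of $L^2(\Gamma\backslash\PGL_n(F))$ and $\chi$ for the Euler
characteristic.

\begin{maintheorem}[Kang--Yu]
For every discrete torsion-free cocompact subgroup $\Gamma$ of $\PGL_n(F)$,
\[
 (1-u^n)^{\chi(\X)}\,L(\Gamma,q^{(n-1)/2}u)
 =\prod_{k=1}^{n-1}Z_k^\epsilon(\X,u)^{(-1)^{k+1}}.
\]
\end{maintheorem}

We give a short proof of this theorem and of its extension
in~\cite[\S9]{KY} to central division algebras.  Kang and Yu also assume that
$\Gamma$ preserves vertex types, which makes $\X$ a $\Delta$-complex.  We will
not need that assumption.

\medskip
\noindent\textbf{The proof.}
To our knowledge, the only previous proof for general $n$ is the one
in~\cite[\S\S7--8]{KY}.  It works in the cochain complex of pointed facets.  A
homotopy $\delta$ is built by cyclically averaging a M\"obius-weighted
operator, and the alternating determinant of $(1-u^n)+d\delta+\delta d$ is
evaluated twice: on cohomology, and through a factorization that takes five
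lemmas to establish.  This method was used for $\PGL_3$ in~\cite{KL2}.  Kang
and Wang~\cite{KW} have adapted it to abstract complexes of type
$\widetilde A_2$, keeping the homotopy but replacing cohomology by Sylvester's
determinant identity.

We avoid this construction by enlarging the complex.  A pointed facet is a
chain of lattices $L_0\supsetneq\dots\supsetneq L_k\supsetneq\pi L_0$, and we
also admit the chains with $L_k=\pi L_0$.  On the span of all these chains,
consider the simplicial boundary $\partial$ and the operator $H$ that replaces
$L_0$ by the sum of its sublattices.  Sorting the sublattices $M\subseteq L_0$
by the value of $M+L_1$ gives a formula for $H\partial H^{-1}$
(Lemma~\ref{lem:sort}).  This is the only operator identity to be proved in
positive degree.  Now take the block of each differential that leads from the
added chains to the pointed facets.  For $\partial$ it rotates each facet, and
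its determinant is a power of $1-u^n$.  For $H\partial H^{-1}$ its determinant
is $1/Z_k^\epsilon$.  Since $\det H$ is the $L$-function, the theorem is the
rule by which the torsion of a complex changes with the basis.

Several ingredients come from earlier work.  The torsion viewpoint is
Hoffman's, and the expression of torsion by minors goes back to Cayley; see
\cite[Appendix~A]{GKZ}.  The enlarged set of chains is the standard
triangulation of $\B\times\mathbb R$; see, for instance, \cite{Hi}.  In degree
zero, $H$ is Tamagawa's Hecke series~\cite{Ta}.  The sorting was suggested by
the greedy normal form of Garside theory~\cite{De}.  On pointed facets of
positive dimension, $\partial$ and $H$ are the transposes of the operators $d$
and $Q$ of~\cite{KY}.  The two blocks correspond to their auxiliary operators
$W$ and $\Sigma$, and the index inequality in Section~\ref{s:last} is the one
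that ends their proof.  What is new here is that these operators arise
directly from a single conjugation of the enlarged complex.  From~\cite{KY} we
assume only definitions.  Its characterization of $k$-geodesics by convexity
is a separate result, which neither proof of the identity requires.

\medskip
\noindent\textbf{Organization of the paper.}
Sections~\ref{s:lattices} and~\ref{s:zeta} contain the definitions.
Section~\ref{s:proof} reduces the Main Theorem to the values of three
determinants, and Section~\ref{s:dets} finds these values.  Division algebras
are treated in Section~\ref{s:division}.

\section{Lattices}\label{s:lattices}

We describe the building in terms of lattices, following~\cite[\S3]{KY}, and
introduce the additional chains.

\subsection{Flags and pointed facets}
Let $\OO$ be the ring of integers of $F$, let $\pi$ be a uniformizer, and put
$G=\PGL_n(F)$.  The letters $L_j$, $M$, $N$ denote $\OO$-lattices of full rank
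in $F^n$.  For $M\subseteq N$, let $[N:M]$ be the length of $N/M$.

For $0\le k\le n$, a \emph{$k$-flag} is a sequence
\[
 x=(L_0,\dots,L_k),\qquad
 L_0\supsetneq L_1\supsetneq\dots\supsetneq L_k\supseteq\pi L_0,
\]
taken up to multiplying all its terms by the same power of $\pi$.  The group
$G$ acts on flags and preserves
\[
 b(x)=[L_k:\pi L_0].
\]
We call $x$ \emph{vertical} if $b(x)=0$, and a \emph{pointed $k$-facet} if
$b(x)>0$.  No $0$-flag is vertical, and every $n$-flag is.

The vertices of $\B$ are the homothety classes of lattices.  Its $k$-facets
are the sets $\{[L_0],\dots,[L_k]\}$ that come from pointed $k$-facets.  Each
has $k+1$ pointings, one for each choice of the vertex $[L_0]$.  For a pointed
$k$-facet $x$, put
\[
 L_{-1}=\pi^{-1}L_k,\qquad
 \hat x=(L_{-1},L_0,\dots,L_k),\qquad
 \tau x=(L_{-1},L_0,\dots,L_{k-1}).
\]
Then $b(x)=[L_{-1}:L_0]$, and $x\mapsto\hat x$ is a $G$-equivariant bijection
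from pointed $k$-facets to vertical $(k+1)$-flags.  The map $\tau$ permutes
the pointings of each facet in a single cycle.  The values of $b$ on these
pointings are $[L_0:L_1],\dots,[L_k:\pi L_0]$, so they add up to $n$.

\subsection{The successor relation}
Let $x$ be a pointed $k$-facet with $k\ge1$.  Its \emph{algebraic length} is
$l_A(x)=[L_0:L_1]$.  Each lattice $M$ with
$L_{-1}\supsetneq M\supsetneq L_1$ gives a pointed $k$-facet
\begin{equation}\label{eq:xM}
 x_M=(L_1,\dots,L_k,\pi M),\qquad\text{with}\quad
 \tau x_M=(M,L_1,\dots,L_k).
\end{equation}
The \emph{successors} of $x$ are the $x_M$ for which
\begin{equation}\label{eq:succ}
 M+L_0=L_{-1}\qquad\text{and}\qquad M\cap L_0=L_1.
\end{equation}
Thus $M/L_1$ is a complement of $L_0/L_1$ in $L_{-1}/L_1$.  In the language of
buildings, $[M]$ is opposite to $[L_0]$ in the link of
$\{[L_1],\dots,[L_k]\}$.

\section{Zeta functions on quotient complexes}\label{s:zeta}

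Fix a discrete torsion-free cocompact subgroup $\Gamma$ of $G$.  This section
defines the terms of the Main Theorem.

\subsection{Quotient complexes}
The setwise stabilizer of a facet in $G$ is compact and open.  Its
intersection with $\Gamma$ is finite, and hence trivial.  So $\B\to\X$ is a
covering of a finite cell complex.  If $f_k$ is the number of $\Gamma$-orbits
of $k$-facets, then
\[
 \chi(\X)=\sum_{k=0}^{n-1}(-1)^kf_k.
\]
A flag or pointed facet \emph{of $\X$} is a $\Gamma$-orbit of flags or pointed
facets.  Since stabilizers are trivial, the $k+1$ pointings of a $k$-facet
remain distinct in $\X$.

\subsection{Geodesic zeta functions}
For $1\le k\le n-1$, form a digraph on the pointed $k$-facets of $\X$ as
follows.  Choose a representative $x$ of each orbit, and for each successor
$y$ of $x$ draw one arrow from $\Gamma x$ to $\Gamma y$.  In~\cite{KY} the
arrows are specified by opposition in the links of $\X$.  This gives the same
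digraph, because the covering identifies those links with links in $\B$.

A \emph{closed $k$-geodesic} $\cC$ is a closed directed path in this digraph.
Let $l_G(\cC)$ be its number of arrows, and let $l_A(\cC)$ be the sum of the
algebraic lengths of their sources.  It is \emph{primitive} if it is not a
repetition of a shorter closed path.  Define
\[
 Z_k^\epsilon(\X,u)=\prod_{[\cC]}
 \bigl(1-(-1)^{(k+1)l_G(\cC)}u^{l_A(\cC)}\bigr)^{-1},
\]
the product being over primitive closed $k$-geodesics up to cyclic shift.

\subsection{The unramified \texorpdfstring{$L$}{L}-function}
Let $K=\PGL_n(\OO)$, so that $\Gamma\backslash G/K$ is the vertex set of $\X$.
The representation $L^2(\Gamma\backslash G)$ is a Hilbert sum of irreducible
representations $\rho$ with multiplicities $m(\rho)$.  Those with a nonzero
$K$-fixed vector have a Satake parameter $s(\rho)$, a semisimple class in
$\mathrm{SL}_n(\mathbb C)$, and
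\[
 L(\Gamma,u)=\prod_{\rho^K\ne0}\det(I-s(\rho)u)^{-m(\rho)}.
\]
For $0\le i\le n$, the Hecke operator $A_i$ acts on functions on vertices by
\[
 (A_if)([L_0])=\sum_{\substack{L_0\supseteq N\supseteq\pi L_0\\ [L_0:N]=i}}f([N]).
\]
We use one standard fact, the Satake isomorphism for $\GL_n$~\cite{Gr}: if
$\rho^K\ne0$, then $\rho^K$ is a line on which
\begin{equation}\label{eq:satake}
 A_i=q^{i(n-i)/2}\tr\bigl(\textstyle\bigwedge^is(\rho)\bigr).
\end{equation}

\section{Proof of the Main Theorem}\label{s:proof}

We first define $\partial$ and $H$ and recall the determinant formulas for the
$L$-function and the zeta functions.  A lemma of linear algebra then reduces
the Main Theorem to Theorem~\ref{thm:dets}.

\subsection{The complex of flags}
Let $C_k$ be the finite-dimensional vector space over $\mathbb C((u))$ with
basis the $k$-flags of $\X$.  Write
\[
 C_k=P_k\oplus V_k,
\]
where $P_k$ is spanned by the pointed facets and $V_k$ by the vertical flags.
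Thus $V_0=0$ and $P_n=0$.

We define operators by $G$-equivariant formulas on flags, with finitely many
terms for each power of $u$.  Such a formula acts on orbits: apply it to a
representative and replace each term by its orbit.  Products of these
operators can therefore be computed on representatives.  For a $k$-flag
$x=(L_0,\dots,L_k)$ we put $L_{k+1}=0$, so that a condition
$M\supsetneq L_{k+1}$ on a lattice $M$ is vacuous.

For $k\ge1$, let $\partial_0x=u^{[L_0:L_1]}(L_1,\dots,L_k)$, and for
$1\le j\le k$ let $\partial_jx$ be $x$ with $L_j$ omitted.  Put
\[
 \partial=\sum_{j=0}^k(-1)^j\partial_j:C_k\longrightarrow C_{k-1}.
\]
A face of $x$ that begins with $L_i$ receives the weight $u^{[L_0:L_i]}$,
whatever the order of the omissions.  Hence $\partial^2=0$ by the usual
cancellation.  For $k\ge0$, define $H=H_k:C_k\to C_k$ by
\[
 Hx=\sum_{L_0\supseteq M\supsetneq L_1}u^{[L_0:M]}\,(M,L_1,\dots,L_k).
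\]
When $k=0$, this is a sum over all sublattices of $L_0$.  Since
$H\equiv I\pmod u$, it is invertible, and we obtain a second differential
\[
 \partial'=H\partial H^{-1}.
\]

\subsection{Hecke series and successor operators}
The next two formulas are classical.  We include the proofs for completeness.

\begin{proposition}\label{prop:L}
We have $\det H_0=L(\Gamma,q^{(n-1)/2}u)$.
\end{proposition}

\begin{proof}
Put $A(u)=\sum_{i=0}^n(-1)^iq^{i(i-1)/2}u^iA_i$.  By~\eqref{eq:satake}, it
acts on $\rho^K$ by $\det(I-q^{(n-1)/2}s(\rho)u)$.  Its determinant on
functions on the vertices of $\X$ is thus $L(\Gamma,q^{(n-1)/2}u)^{-1}$.  The
transpose $A(u)^t$ acts on $C_0$, and it remains to check Tamagawa's identity
$H_0A(u)^t=I$.

A sublattice $M\subseteq L_0$ occurs in $H_0A(u)^t(L_0)$ once for each $N$
with $L_0\supseteq N\supseteq M+\pi L_0$.  Put $r=[L_0:M+\pi L_0]$.  By the
$q$-binomial theorem, the coefficient of $M$ is $u^{[L_0:M]}$ times
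\[
 \sum_{i=0}^r(-1)^iq^{i(i-1)/2}\binom ri_{\!q}=\prod_{j=0}^{r-1}(1-q^j).
\]
This is $1$ if $r=0$ and $0$ otherwise.  By Nakayama's lemma, $r=0$ means
$M=L_0$.
\end{proof}

For $1\le k\le n-1$, define $T_k:P_k\to P_k$ by $T_kx=u^{l_A(x)}\sum_y y$,
where $y$ runs over the successors of $x$.

\begin{proposition}\label{prop:Z}
We have $Z_k^\epsilon(\X,u)=\det(I+(-1)^kT_k)^{-1}$.
\end{proposition}

\begin{proof}
The trace of $T_k^m$ is the sum of $u^{l_A}$ over closed paths with $m$ arrows
and a marked start.  Each is a power of a unique primitive path $\cC$, whose
cyclic class has $l_G(\cC)$ members.  With $\eta=(-1)^{k+1}$, we get
\[
 -\log\det(I-\eta T_k)=\sum_{m\ge1}\frac{\eta^m\tr T_k^m}{m}
 =\sum_{[\cC]}\sum_{j\ge1}\frac{(\eta^{l_G(\cC)}u^{l_A(\cC)})^j}{j},
\]
which is $\log Z_k^\epsilon(\X,u)$.
\end{proof}

\subsection{Minors of a differential}
For a pointed $k$-facet $x$, put $x^*=(-1)^{k+1}\tau x$; this is the last term
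of $\partial\hat x$.  As $x$ runs over the pointed $k$-facets of $\X$, the
$\hat x$ form a basis of $V_{k+1}$ and the $x^*$ form a basis of $P_k$.  For
$0\le k\le n-1$, let $m_k(\partial)$ be the determinant, in these bases, of
\[
 V_{k+1}\xrightarrow{\ \partial\ }C_k\longrightarrow C_k/V_k=P_k.
\]
Define $m_k(\partial')$ in the same way.  The following lemma is the
change-of-basis rule for Cayley's determinant of a complex.

\begin{lemma}\label{lem:cayley}
If all the minors $m_k(\partial)$ and $m_k(\partial')$ are nonzero, then
\[
 \prod_{k=0}^{n}(\det H_k)^{(-1)^k}\,\prod_{k=0}^{n-1}m_k(\partial)^{(-1)^k}
 =\prod_{k=0}^{n-1}m_k(\partial')^{(-1)^k}.
\]
\end{lemma}

\begin{proof}
Put $V_{n+1}=0$ and $m_n(\partial)=m_n(\partial')=1$.  For $0\le k\le n$, the
map
\[
 \phi_k:V_{k+1}\oplus V_k\longrightarrow P_k\oplus V_k,\qquad
 (v,w)\longmapsto\partial v+w,
\]
is block triangular with determinant $m_k(\partial)$, so it is an isomorphism.
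Since $\partial^2=0$, these isomorphisms turn $\partial$ into the shift
$(v,w)\mapsto(w,0)$.  Define $\phi_k'$ from $\partial'$ in the same way.  As
$H\partial=\partial'H$, the maps $(\phi_k')^{-1}H_k\phi_k$ commute with the
shift.  This forces them to have the form
\[
 (\phi_k')^{-1}H_k\phi_k=\begin{pmatrix}g_{k+1}&*\\0&g_k\end{pmatrix},
 \qquad g_k\in\GL(V_k).
\]
Hence $\det H_k\cdot m_k(\partial)/m_k(\partial')=\det g_{k+1}\det g_k$.  The
alternating product of the right-hand sides is $1$, because $V_0=V_{n+1}=0$.
\end{proof}

\noindent\textbf{Determinant identities.}
Every factor in Lemma~\ref{lem:cayley} can be evaluated.

\begin{theorem}\label{thm:dets}
The following hold.
\begin{enumerate}
\item $\det H_k=1$ for $1\le k\le n$.
\item $m_k(\partial)=(1-u^n)^{f_k}$ for $0\le k\le n-1$.
\item $m_0(\partial')=1$, and $m_k(\partial')=\det(I+(-1)^kT_k)$ for
$1\le k\le n-1$.
\end{enumerate}
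\end{theorem}

\noindent\textbf{Completion of the proof.}
The minors in Theorem~\ref{thm:dets} have constant term $1$, so
Lemma~\ref{lem:cayley} applies.  It gives
\[
 \det H_0\cdot(1-u^n)^{\chi(\X)}=\prod_{k=1}^{n-1}\det(I+(-1)^kT_k)^{(-1)^k}.
\]
By Propositions~\ref{prop:L} and~\ref{prop:Z}, this is the Main Theorem.\qed

\section{Proof of Theorem~\ref{thm:dets}}\label{s:dets}

Parts (1) and (2) are read off from the definitions.  Part (3) rests on a
formula for $\partial'$.

\subsection{The determinant of \texorpdfstring{$H_k$}{Hk}}
Let $k\ge1$.  The term $M=L_0$ of $Hx$ is $x$.  Every other term has
$b(M,L_1,\dots,L_k)=b(x)+[L_0:M]>b(x)$.  If the flags of $\X$ are ordered by
$b$, then $H_k$ is unitriangular.  This proves (1).

\subsection{The minors of \texorpdfstring{$\partial$}{the boundary}}
Let $x$ be a pointed $k$-facet.  Omitting an interior term of $\hat x$ leaves
a vertical flag.  Modulo $V_k$, only the last and first faces remain:
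\[
 \partial\hat x\equiv x^*+u^{b(x)}x=x^*-(-1)^ku^{b(x)}(\tau^{-1}x)^*.
\]
The matrix therefore has one block for each $k$-facet of $\X$, indexed by its
$k+1$ pointings.  The block is $I$ minus a weighted cyclic permutation, and
the product of the weights is $(-1)^{k(k+1)}u^n=u^n$.  So each block has
determinant $1-u^n$.  This proves (2).

\subsection{The minors of \texorpdfstring{$\partial'$}{the conjugated boundary}}
\label{s:last}
For $k\ge1$, define $E:C_k\to C_{k-1}$ by
\[
 E(L_0,\dots,L_k)=\sum_{\substack{M+L_1=L_0\\ M\supsetneq L_2}}
 u^{[L_0:M]}\,(M,L_2,\dots,L_k).
\]

\begin{lemma}\label{lem:sort}
On $C_k$, for $k\ge1$, we have
$\partial'=-E+\sum_{j=2}^k(-1)^j\partial_j$.
\end{lemma}

\begin{proof}
For $j\ge2$, the map $\partial_j$ keeps $L_0$ and $L_1$, so
$H\partial_j=\partial_jH$.  It remains to show that
$H(\partial_1-\partial_0)=EH$.  Both $H\partial_1x$ and $H\partial_0x$ are
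sums of the terms $u^{[L_0:M]}(M,L_2,\dots,L_k)$ with $M\supsetneq L_2$.  The
first is over $M\subseteq L_0$, and the second is over $M\subseteq L_1$.
Their difference is the sum over those $M$ for which $N=M+L_1$ satisfies
$L_0\supseteq N\supsetneq L_1$.  Sorting by $N$ gives
\[
 H(\partial_1-\partial_0)x
 =\sum_{L_0\supseteq N\supsetneq L_1}u^{[L_0:N]}\,E(N,L_1,\dots,L_k)=EHx.
 \qedhere
\]
\end{proof}

We apply the lemma to $\hat x=(L_{-1},L_0,\dots,L_k)$, where $x$ is a pointed
$k$-facet.  The sum $E\hat x$ is over the lattices $M\supsetneq L_1$ with
$M+L_0=L_{-1}$.

If $k=0$, then $L_0=\pi L_{-1}$, and Nakayama's lemma leaves only $M=L_{-1}$.
Thus $\partial'\hat x=-E\hat x=x^*$, and $m_0(\partial')=1$.

Let $k\ge1$.  The interior faces of $\hat x$ are vertical, and so is the term
$M=L_{-1}$ of $E\hat x$.  By~\eqref{eq:xM}, each other flag in $E\hat x$ is
$\tau x_M=(-1)^{k+1}x_M^*$.  Hence, modulo $V_k$,
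\begin{equation}\label{eq:block}
 \partial'\hat x\equiv x^*+(-1)^k
 \sum_{\substack{L_{-1}\supsetneq M\supsetneq L_1\\ M+L_0=L_{-1}}}
 u^{[L_{-1}:M]}\,x_M^*.
\end{equation}
For these $M$ we have $M/(M\cap L_0)\cong L_{-1}/L_0$, and therefore
\[
 b(x_M)=[M:L_1]=b(x)+[M\cap L_0:L_1]\ge b(x).
\]
So the matrix of~\eqref{eq:block} is block triangular with respect to $b$.
Its diagonal blocks retain $x^*$ and the terms with $M\cap L_0=L_1$.
By~\eqref{eq:succ}, these terms are exactly the successors of $x$.  For them
$L_{-1}/M\cong L_0/L_1$, so the exponent of $u$ is $l_A(x)$.  The diagonal
blocks thus form the matrix of $I+(-1)^kT_k$.  This proves (3).\qed

\begin{example}[The case $n=2$]
A pointed $1$-facet is a directed edge $(v,w)$ of the tree, $\tau$ reverses
it, and the vertical $2$-flag above it is $(w,v,w)$.  Here
\[
 \partial(w,v,w)=(w,v)-\hat w+u\,(v,w),\qquad
 H\hat w=\hat w+u\sum_{z\sim w}(z,w),
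\]
while $H$ fixes edges and $2$-flags.  It follows that
\[
 \partial'(w,v,w)=(w,v)-\hat w-u\sum_{z\sim w,\ z\ne v}(z,w).
\]
Conjugation by $H$ has replaced the backtracking step by the sum of the
non-backtracking steps, and Lemma~\ref{lem:cayley} becomes Ihara's identity.
\end{example}

\section{Central division algebras}\label{s:division}

Let $D$ be a central division algebra over $F$, with maximal order $\OO_D$,
uniformizer $\Pi$, and residue field of cardinality $Q$.  The building $\B_D$
of $\PGL_n(D)=\GL_n(D)/F^\times$ and the zeta functions of its quotients are
defined as in Sections~\ref{s:lattices} and~\ref{s:zeta}, with right
$\OO_D$-lattices in $D^n$ and with $M\Pi^j$ in place of $\pi^jM$.  The
relative spherical $L$-function $L_D(\Gamma,u)$ of~\cite[\S9]{KY} is formed
from Satake parameters of size $n$, normalized so that~\eqref{eq:satake} holds
with $Q$ in place of $q$; see~\cite[\S8]{Sat}.

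\begin{theorem}[Kang--Yu]
For every discrete torsion-free cocompact subgroup $\Gamma$ of $\PGL_n(D)$,
\[
 (1-u^n)^{\chi(\Gamma\backslash\B_D)}\,L_D(\Gamma,Q^{(n-1)/2}u)
 =\prod_{k=1}^{n-1}Z_k^\epsilon(\Gamma\backslash\B_D,u)^{(-1)^{k+1}}.
\]
\end{theorem}

\begin{proof}
The ideal $\Pi\OO_D=\OO_D\Pi$ is the Jacobson radical of $\OO_D$.  Hence
Nakayama's lemma applies, and $M\mapsto M\Pi$ is an automorphism of the poset
of lattices that commutes with $\GL_n(D)$.  The center $F^\times$ acts through
powers of this automorphism, so $\PGL_n(D)$ acts on flags.  The quotient
$M/M\Pi$ is an $n$-dimensional vector space over a field with $Q$ elements,
which gives Proposition~\ref{prop:L} with $Q$ in place of $q$.  The other
lattice computations in Sections~\ref{s:proof} and~\ref{s:dets} use only
Nakayama's lemma, additivity of length, and the isomorphism
$(M+N)/N\cong M/(M\cap N)$.  They are therefore valid as written.
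\end{proof}

\begin{thebibliography}{KLW}

\bibitem[Ba]{Ba}
H.~Bass, \emph{The Ihara--Selberg zeta function of a tree lattice},
Internat. J. Math. \textbf{3} (1992), 717--797.

\bibitem[De]{De}
P.~Dehornoy, with F.~Digne, E.~Godelle, D.~Krammer, and J.~Michel,
\emph{Foundations of Garside theory}, European Mathematical Society, 2015.

\bibitem[GKZ]{GKZ}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem[Gr]{Gr}
B.~H. Gross, \emph{On the Satake isomorphism}, Galois representations in
arithmetic algebraic geometry, London Math. Soc. Lecture Note Ser. 254,
Cambridge Univ. Press, 1998, 223--237.

\bibitem[Hi]{Hi}
H.~Hirai, \emph{Uniform modular lattices and affine buildings},
Adv. Geom. \textbf{20} (2020), 375--390.

\bibitem[Hof]{Hof}
J.~W. Hoffman, \emph{Remarks on the zeta function of a graph},
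Discrete Contin. Dyn. Syst. (2003), suppl., 413--422.

\bibitem[Ih]{Ih}
Y.~Ihara, \emph{On discrete subgroups of the two by two projective linear
group over $\mathfrak p$-adic fields}, J. Math. Soc. Japan \textbf{18} (1966),
219--235.

\bibitem[KL]{KL}
M.-H. Kang and W.-C.~W. Li, \emph{Zeta functions of complexes arising from
$\PGL(3)$}, Adv. Math. \textbf{256} (2014), 46--103.

\bibitem[KL2]{KL2}
M.-H. Kang and W.-C.~W. Li, \emph{Artin $L$-functions on finite quotients of
$\PGL_3$}, Int. Math. Res. Not. IMRN (2015).

\bibitem[KLW]{KLW}
M.-H. Kang, W.-C.~W. Li, and C.-J. Wang, \emph{The zeta functions of complexes
from $\PGL(3)$: a representation-theoretic approach}, Israel J. Math.
\textbf{177} (2010), 335--348.

\bibitem[KW]{KW}
M.-H. Kang and C.-J. Wang, \emph{Combinatorial zeta functions of type
$\widetilde A_2$}, arXiv:2611.28064.

\bibitem[KY]{KY}
M.-H. Kang and J.-K. Yu, \emph{Zeta functions of $\PGL_n$ over non-Archimedean
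local fields}, arXiv:2607.21262.

\bibitem[Sat]{Sat}
I.~Satake, \emph{Theory of spherical functions on reductive algebraic groups
over $\mathfrak p$-adic fields}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{18} (1963), 5--69.

\bibitem[Ta]{Ta}
T.~Tamagawa, \emph{On the $\zeta$-functions of a division algebra},
Ann. of Math. (2) \textbf{77} (1963), 387--405.

\end{thebibliography}

\end{document}
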